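\documentclass[prl,twocolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{physics}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Optimal and Calibration-Free Quantum-Logic Gates between Distant Network Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A photon reflected from two distant atom-cavity modules can herald a quantum gate between them. Loss limits how often this gate succeeds, and imperfect optics limits its fidelity. Here we determine theoretically the highest success probability of an error-free gate of this kind. For modules with reflection contrasts $\rho_a$ and $\rho_b$ and a link with transmission $\eta$, it cannot exceed $\eta\rho_a\rho_b$, whatever the number of photons, reflections and feedback steps, provided that a lost photon counts as a failure. One photon attains this value unless the modules are very unequal, a case that we also solve. The optimal gate matches the established serial gate with a cooperativity that is asymptotically $9/4$ times smaller. We further construct a gate whose fidelity is independent of cooperativities, detunings, mode matching, polarization drift and photon spectrum. It succeeds with probability up to $\eta\rho_a^2\rho_b^2$, which we prove optimal for gates with this immunity.
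\end{abstract}
\maketitle

\noindent A quantum computer can grow beyond the capacity of one device if small processors are joined by optical fibers \cite{Monroe2014}. Its performance then depends on the gates between the processors. These should succeed often and introduce few errors, although the link loses photons and no two processors are alike.

Daiss \textit{et al.} demonstrated such a gate between two atoms connected by $60\,$m of fiber \cite{Daiss2021}. Following Refs.~\cite{Duan2004,Duan2005}, they reflected a light pulse from one cavity and then from the other, and used its detection as a herald. They reported a truth-table fidelity of $85.1\%$, a Bell-state fidelity of $76.6\%$ and a success probability of $0.006$. Remote gates have since been teleported between ion traps \cite{Main2025} and diamond registers \cite{Iuliano2026}, at the price of additional qubits in each module. The reflection gate needs only the two qubits on which it acts.

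The theoretical benchmark for this serial gate goes back to Goto and Ichimura \cite{Goto2010}. For identical modules with internal cooperativity $C$, Kikura \textit{et al.} \cite{Kikura2025} quote its maximum success probability as
\be\label{eq:serial}
\rho^2\left[1-\frac{(C-1)\sqrt{1+2C}}{C^2}\right],\quad \rho=\frac{\sqrt{1+2C}-1}{\sqrt{1+2C}+1},
\ee
which is close to $\rho^3$. The higher value $\rho^2$ is known for the simpler task of preparing a Bell pair, using two optical paths that each meet one cavity \cite{Borges2017,Kikura2025}. Repeated reflections have been proposed as a further improvement \cite{Liu2026}. Limits valid for all passive optical circuits were recently derived for a single emitter \cite{Nadarloo2026}, but to our knowledge the optimum for two modules and a lossy link is unknown. Fidelity is a separate problem. Weak coupling and detuning can be converted into heralded loss if polarization singles out the light scattered by the atom \cite{Li2012,Li2016}, and added interferometers reduce several errors \cite{Nagib2023,Kikura2025}. These remedies rely on optical symmetries or calibrations that can themselves drift.

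Here we address both problems. We find the exact maximum of the success probability over all reflection protocols in which photon loss counts as failure. We also give a gate that needs no knowledge of the optical response of either module or of the link, and show that no gate with this property is more efficient. Our work is analytical, and all predicted numbers are evaluations of closed formulas.

We consider two modules $j=a,b$, each holding a qubit with Pauli operators $X_j,Y_j,Z_j$. A photon returns from a module with amplitude $r_\uparrow$ or $r_\downarrow$, depending on the qubit state. The reflection thus applies
\be\label{eq:R}
R_j=m_j+d_jZ_j,
\ee
with background $m=(r_\uparrow+r_\downarrow)/2$ and signal $d=(r_\uparrow-r_\downarrow)/2$. We define the contrast $0<\rho<1$ of a module by
\be\label{eq:contrast}
\frac{2\rho}{1+\rho^2}=\sup_\omega\left|\frac{r_\uparrow-r_\downarrow}{1-r_\uparrow r_\downarrow^*}\right|,
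\ee
where $\omega$ is the photon frequency. A lossless mirror in front of the module leaves $\rho$ unchanged \cite{Nadarloo2026} and can be chosen such that $R_j=\rho_jZ_j$ at the best frequency. We call such a module matched. For an atom in a cavity, $\rho$ is given by Eq.~\eqref{eq:serial} with $C=g^2/(2\kappa_i\gamma)$. Here $g$ is the atom-cavity coupling, and $\kappa_i$ and $\gamma$ are the amplitude decay rates due to cavity loss and spontaneous emission. The link has intensity transmission $\eta$.

Our first gate uses the parallel layout of Refs.~\cite{Borges2017,Kikura2025}. A narrow-band photon is split into two paths, each of which meets one matched module. Recombining the paths in phase would measure the parity of the qubits. Recombining them a quarter period out of phase instead applies
\be\label{eq:U1}
\frac{Z_a\pm iZ_b}{\sqrt2}=Z_a\,e^{\pm i\pi Z_aZ_b/4},
\ee
where the sign indicates which detector clicks. Both operators are unitary and equal a CNOT up to single-qubit rotations. If the two paths transmit amplitudes $x$ and $y$, we send more light into the weaker one and obtain the success probability
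\be\label{eq:harm}
P=\frac{2x^2y^2}{x^2+y^2}.
\ee
The change of detection phase is elementary, but it yields a gate on arbitrary input states at the cost of a Bell pair. Our main result is that no more elaborate protocol does better.

To state it, we allow any number of photons, reflections and trips along the link. We also allow intermediate stations with linear or nonlinear optics, arbitrary operations inside each module, and feedback. A run counts as successful only if no photon is lost in a module or in the link, which is the usual herald when all photons are counted. Let $\rho_<$ and $\rho_>$ be the smaller and the larger contrast.

\smallskip\noindent\textbf{Theorem 1.} \textit{The maximum success probability of an error-free CNOT gate is}
\be\label{eq:Pmax}
P_{\max}=\begin{cases}\eta\rho_a\rho_b, & \rho_<\ge\eta\rho_>,\\[4pt]
\dfrac{2\eta^2\rho_a^2\rho_b^2}{\rho_<^2+\eta^2\rho_>^2}, & \rho_<<\eta\rho_>.\end{cases}
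\ee
\textit{It is attained by the parallel gate in the narrow-band limit. The same maximum holds for preparing a Bell state. Any protocol that produces a Bell state with fidelity $F$ and probability $P$ obeys $P\,(2F-1)\le\eta\rho_a\rho_b$.}\smallskip

The proof, given in the supplement, treats the contrasts and the amplitude transmission of the link as complex variables. The determinant of the heralded two-qubit amplitude is an analytic function of them. It vanishes when either contrast is zero, and it vanishes to second order when the link is cut. These zeros limit the amplitude at the actual parameters. One consequence is that repeated reflections can make up for a poorly matched cavity but cannot outperform one reflection from a matched one.

The parallel gate still needs calibration, because the backgrounds must vanish and the two signals must be balanced. Our second gate removes these conditions. It spreads one photon evenly over eight time bins and reflects the train from both modules in turn. Between the bins, the qubits are rotated such that the photon probes the operators listed in Table~\ref{tab:bins}. The bins are finally superposed with the listed weights.

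\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Time bin & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
Module $a$ & $Z$ & $Z$ & $-Z$ & $-Z$ & $X$ & $X$ & $-X$ & $-X$\\
Module $b$ & $Z$ & $-Z$ & $-Z$ & $Z$ & $X$ & $-X$ & $-X$ & $X$\\
Weight & $1$ & $-1$ & $1$ & $-1$ & $\pm i$ & $\mp i$ & $\pm i$ & $\mp i$\\
\hline
\end{tabular}
\caption{\label{tab:bins}\textbf{Sequence of the calibration-free gate.} In each bin, the listed operator replaces $Z_j$ in Eq.~\eqref{eq:R}. The two signs of the weights belong to the two heralding detectors.}
\end{center}
\end{table}

The alternating weights cancel every term that contains a background, as in the phase cycles of magnetic resonance. What remains is
\be\label{eq:K2}
K_\pm=\frac{\sqrt\eta\,d_ad_b}{2}\,(Z_aZ_b\pm iX_aX_b).
\ee
All optical parameters appear in a common prefactor, so they affect only the probability of a click. The operator in parentheses is proportional to $Z_aZ_b\,e^{\mp i\pi Y_aY_b/4}$, which is again a CNOT up to single-qubit rotations. The idea of exchanging $Z$ for $X$ between time bins is due to Li \textit{et al.} \cite{Li2012}, and spin flips between time bins are used in diamond nodes \cite{Knaut2024}. The joint sign cycle adds the cancellation of an arbitrary, unknown background at both modules.

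We call a protocol calibration-free if it remains error-free, without readjustment, under all sufficiently small changes of the reflection amplitudes and link transmissions.

\smallskip\noindent\textbf{Theorem 2.} \textit{With ideal rotations and time-bin optics, the eight-bin gate has unit fidelity for every photon state and every optical response that preserves the qubit populations and is the same for all bins. For narrow-band light and matched modules it succeeds with probability $\eta\rho_a^2\rho_b^2$. No calibration-free protocol exceeds this value.}\smallskip

Table~\ref{tab:compare} compares the success probabilities. For identical modules with large $C$ and a lossless link, the serial gate fails with probability $3\sqrt{2/C}$ to leading order. The optimum is $2\sqrt{2/C}$, so the same performance requires $9/4$ times less cooperativity. For unequal modules, the optimal gate also exceeds the Bell-pair probability $\rho_<^2$ of Ref.~\cite{Kikura2025}. The calibration-free gate is less efficient than either calibrated gate, and Theorem~2 shows that this price cannot be avoided.

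\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Protocol & Ref.~\cite{Daiss2021} & $C=10$ & $C=100$\\
\hline
Serial gate, balanced loss & 0.48 & 0.24 & 0.65\\
Bell pair only \cite{Kikura2025} & 0.56 & 0.41 & 0.75\\
Optimal gate & 0.61 & 0.41 & 0.75\\
Calibration-free gate & 0.37 & 0.17 & 0.57\\
\hline
\end{tabular}
\caption{\label{tab:compare}\textbf{Calculated success probabilities.} The entries assume matched modules, narrow-band single photons and no loss outside the modules. The first column uses the parameters of Ref.~\cite{Daiss2021}, which give $C_a\approx48$ and $C_b\approx24$. The other columns are for identical modules.}
\end{center}
\end{table}

With the link and detection efficiencies of Ref.~\cite{Daiss2021}, $52\%$ and $50\%$, the optimal gate would succeed with probability $0.16$, neglecting the loss of any added optics. Much of the gain over the measured $0.006$ is due to a deterministic single photon, which would raise that experiment to about $0.09$ by itself.

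Daiss \textit{et al.} attribute $2.7\%$ of their Bell-state infidelity to polarization effects, $2.4\%$ to mode matching and $1.9\%$ to detunings and lock widths. The eight-bin gate removes all three contributions as long as they vary slowly during the pulse train. It also has no error from finite bandwidth or impure photons. It does not remove errors from multi-photon pulses, dark counts, qubit rotations, decoherence or the time-bin interferometers. With the $8\,\mu$s spin flips of Ref.~\cite{Daiss2021}, the required delay lines would be impractically long. The gate therefore calls for faster rotations, such as those available for color centers \cite{Knaut2024}.

Our limits do not cover protocols that continue after losing a photon, for example teleported gates that store the data in memory qubits and retry. They do bound the probability of each reflection-based attempt in such a scheme. Photon emission by the qubits and nonlinear reflection of multi-photon pulses lie outside our model.

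In summary, we have determined the highest success probability of a heralded reflection gate between two distant modules, both with and without calibration, and have given a single-photon protocol that reaches each limit. The parallel gate extends to larger networks. For an even number $N$ of identical modules on a line, two paths that each meet half of them apply $e^{\pm i\pi Z_1\cdots Z_N/4}$, up to local rotations, with probability $\eta\rho^N$. Whether this is optimal for $N>2$ remains open.

\clearpage
\section*{Supplementary Text}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{Network Setup}
\noindent The link may be divided at arbitrary points into segments with transmissions $\eta_1,\dots,\eta_n$, whose product is $\eta$. There is an optical station at each end of each segment, and the modules are attached to the outermost stations. Lossless segments are absorbed into a station, so that $0<\eta_l<1$. Initially there is no light, and no two modules or stations are entangled.

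A protocol uses a bounded number of photons and consists of finitely many steps of four kinds.
\begin{enumerate}
\item Any quantum operation inside one module that does not involve the light. It may use memory qubits and measurements.
\item Any operation on the light at one station whose Kraus operators each change the photon number by a definite amount. This includes emission of number states, linear and nonlinear optics, storage, attenuation and photon counting.
\item Transmission of a set of modes through one segment, in either direction.
\item Linear reflection of a pulse from a module whose qubit is not driven meanwhile. Each reflected photon contributes a factor $r_\uparrow(\omega)$ or $r_\downarrow(\omega)$, with $|r_{\uparrow,\downarrow}|<1$.
\end{enumerate}
Each step may depend on all earlier results at all locations. The protocol accepts a subset of its results, and a run is successful if it is accepted and no photon was lost in steps of kind 3 or 4. Reflections that do not depend on the qubit, such as those of an uncoupled polarization, are of kind 2.

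\subsection*{Protocols}
\subsubsection*{Definitions}
\noindent We use $Z=\dyad{\uparrow}-\dyad{\downarrow}$ and the controlled-phase gate $\mathrm{CZ}=\mathrm{diag}(1,1,1,-1)$. It acts as a CNOT when the second qubit is written in the $X$ basis. For either sign,
\be\label{eq:CZ}\begin{split}
\mathrm{CZ}&=e^{\pm i\pi(1-Z_a)(1-Z_b)/4}\\
&=e^{\pm i\pi/4}\,e^{\mp i\pi(Z_a+Z_b)/4}\,e^{\pm i\pi Z_aZ_b/4}.
\end{split}\ee
The symbol $\|\cdot\|$ denotes the norm of a vector or the Frobenius norm of a matrix.

\subsubsection*{Reflection from a Module}
\noindent Let $\rho(\omega)$ be defined by Eq.~\eqref{eq:contrast} without the supremum. The modulus in that equation is the pseudo-hyperbolic distance between $r_\uparrow$ and $r_\downarrow$. The points $\pm\rho(\omega)$ have the same distance. Two pairs of points at equal distance are related by a M\"obius automorphism of the unit disk, so there is such a map $h_\omega$ with
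\be\label{eq:mobius}
r_\uparrow(\omega)=h_\omega\big(\rho(\omega)\big),\qquad r_\downarrow(\omega)=h_\omega\big(-\rho(\omega)\big).
\ee
A lossless mirror with real amplitude reflectivity $\mu$, placed at round-trip phase $\phi$, maps $r$ to $(e^{i\phi}r-\mu)/(1-\mu e^{i\phi}r)$. Together with an overall phase, this realizes every automorphism at a given frequency. Choosing $h_\omega^{-1}$ gives $R=\rho(\omega)Z$.

For an atom in a cavity with output coupling $\kappa_r$, input-output theory \cite{Reiserer2015} gives $r_s=(\kappa_s-\kappa_r)/(\kappa_s+\kappa_r)$, where
\be
\kappa_\downarrow=\kappa_i-i\Delta_c,\qquad \kappa_\uparrow=\kappa_\downarrow+\frac{g^2}{\gamma-i\Delta_a}.
\ee
Here $\Delta_c$ and $\Delta_a$ are the detunings of the photon from cavity and atom. The distance is
\be
\left|\frac{\kappa_\uparrow-\kappa_\downarrow}{\kappa_\uparrow+\kappa_\downarrow^*}\right|
=\frac{g^2}{|g^2+2\kappa_i(\gamma-i\Delta_a)|}\le\frac{C}{1+C},
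\ee
with equality at $\Delta_a=0$. Solving Eq.~\eqref{eq:contrast} yields the $\rho$ of Eq.~\eqref{eq:serial}. On resonance, the module is matched without an extra mirror if $\kappa_r=\kappa_i\sqrt{1+2C}$ \cite{Goto2010,Kikura2025}.

\subsubsection*{Full Protocol of the Parallel Gate}
\noindent Let the two paths apply $xZ_a$ and $yZ_b$, including propagation loss. We prepare the photon with path amplitudes $c_a=y/\sqrt{x^2+y^2}$ and $c_b=x/\sqrt{x^2+y^2}$. A balanced beam splitter that superposes the paths with weights $(1,\pm i)/\sqrt2$ gives the Kraus operators
\be
K_\pm=\frac{xy}{\sqrt{x^2+y^2}}\,\frac{Z_a\pm iZ_b}{\sqrt2}.
\ee
By Eqs.~\eqref{eq:U1} and \eqref{eq:CZ}, the feedback $e^{\mp i\pi(Z_a+Z_b)/4}Z_a$ completes a CZ gate. Adding the probabilities of the two clicks gives Eq.~\eqref{eq:harm} for every input state.

Now place source and detectors at a point of the link with transmissions $\eta_a$ and $\eta_b=\eta/\eta_a$ to the two modules. The round trips give $x=\eta_a\rho_a$ and $y=\eta_b\rho_b$. If $\rho_<\ge\eta\rho_>$, the choice $\eta_a=\sqrt{\eta\rho_b/\rho_a}$ lies between $\eta$ and $1$. It gives $x=y$ and $P=\eta\rho_a\rho_b$. Otherwise we place the station next to the weaker module, so that the amplitudes are $\rho_<$ and $\eta\rho_>$. This attains Eq.~\eqref{eq:Pmax} in both cases.

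A one-way version avoids stabilizing the length of the link. The paths are two polarizations that travel together from $a$ to $b$, and each bypasses one module. Then $x=\sqrt\eta\,\rho_a$ and $y=\sqrt\eta\,\rho_b$. This is optimal for identical modules and within $0.4\%$ of the optimum for those of Ref.~\cite{Daiss2021}.

For comparison, the serial gate starts from a photon in a state proportional to $\rho_1\ket{0}+\ket{1}$, where only mode $1$ meets the first module. The two modes are then balanced, with total weight $2\rho_1^2/(1+\rho_1^2)$. After a Hadamard gate on the photon, the mode bypassing the second module is attenuated by $\rho_2$ to keep the gate unitary. The result is $P=2\eta\rho_1^2\rho_2^2/(1+\rho_1^2)$. Table~\ref{tab:compare} lists this value for the better order of the modules. For the two cases with identical modules it agrees with Eq.~\eqref{eq:serial} to the digits shown.

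\subsubsection*{Full Protocol of the Calibration-Free Gate}
\noindent Here we use a more general description than Eq.~\eqref{eq:R}. Let $\ket{\varphi}$ be the state of the photon within one time bin, including its spectrum, polarization and transverse mode. Any reflection that preserves the qubit populations has the form
\be
R_j=M_j\otimes1+D_j\otimes Z_j,
\ee
where $M_j$ and $D_j$ are operators on $\ket{\varphi}$. The link acts on $\ket{\varphi}$ as an arbitrary contraction $T$. We assume that these operators are the same in all bins and that each bin has left the cavity before the next rotation begins.

The rotation $V=e^{-i\theta Y/2}$ satisfies $V^\dagger ZV=Z\cos\theta-X\sin\theta$. The angles $\theta=0,\pi,-\pi/2,\pi/2$ thus produce $Z,-Z,X,-X$. Before each bin, we advance the accumulated rotation angle of each qubit to the value required by Table~\ref{tab:bins}. After the last bin we return it to zero. A photon in a given bin then applies $V^\dagger R_jV$.

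Label the bins by $(q,u,v)$ with $q\in\{0,1\}$ and $u,v=\pm1$, and put $Q^0=Z$ and $Q^1=X$. Bin $(q,u,v)$ applies
\be
A_{quv}=(M_b+vD_bQ_b^q)\,T\,(M_a+uD_aQ_a^q).
\ee
The photon enters each bin with amplitude $1/\sqrt8$. The two detectors project onto the orthonormal bin superpositions with weights $uv(\pm i)^q/\sqrt8$. Such a measurement can be built from switches, delay lines and beam splitters. Since the sums of $uv$, $u$ and $v$ over $u,v$ all vanish,
\be\label{eq:factor}\begin{split}
&\frac18\sum_{q,u,v}uv(\pm i)^qA_{quv}\ket{\varphi}\\
&\qquad=\frac{D_bTD_a\ket{\varphi}}{\sqrt2}\otimes\frac{Z_aZ_b\pm iX_aX_b}{\sqrt2}.
\end{split}\ee
The photon and the qubits factorize, so no information about the qubits remains in the light. Using $Z_aZ_bX_aX_b=-Y_aY_b$, the qubit operator equals $Z_aZ_b\,e^{\mp i\pi Y_aY_b/4}$.

Let $W=e^{-i\pi X/4}$, so that $WYW^\dagger=Z$. Applying $W^\dagger$ to both qubits before the sequence and $WZ$ after it gives $e^{\mp i\pi Z_aZ_b/4}$. Equation~\eqref{eq:CZ} then supplies the feedback for a CZ gate. The total success probability is
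\be
P=\|D_bTD_a\ket{\varphi}\|^2
\ee
for every input state, and the fidelity is one whenever $P>0$. Mixed photon states and parameters that vary between runs are covered by averaging. For a single narrow-band mode $P=\eta|d_ad_b|^2$, which is $\eta\rho_a^2\rho_b^2$ for matched modules. This proves the constructive part of Theorem~2.

\subsection*{Ruling Out Higher Success Probabilities}
\noindent A CNOT gate turns a suitable product state into a Bell state. It therefore suffices to bound the probability of producing a Bell state from a product input. Analyticity in the reflection amplitude also underlies the single-emitter bounds of Ref.~\cite{Nadarloo2026}, and products of concurrences are familiar from entanglement swapping \cite{Gour2004}. The new element here is the counting of zeros of the two-qubit determinant.

\subsubsection*{Analytic Continuation of a Protocol}
\noindent Fix a protocol. We refine its results such that every local operation reveals its Kraus operator and all initial states are pure. At the end, we measure all memory qubits and count all remaining photons, locally and mode by mode. The protocol ignores this extra information, so its performance is unchanged.

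For each refined, accepted record $k$, the loss-free evolution leaves the two qubits in an unnormalized pure state. We write its four amplitudes as a $2\times2$ matrix $\Psi_k$. Then
\be
P=\sum_kp_k,\qquad p_k=\|\Psi_k\|^2.
\ee
For continuous results the sums become integrals.

We now keep the protocol fixed and deform the hardware. The amplitude transmission $\sqrt{\eta_l}$ of segment $l$ is replaced by a complex number $z_l$. In module $j$, Eq.~\eqref{eq:mobius} is replaced by
\be\label{eq:deform}
r_{\uparrow,\downarrow}(\omega;z_j)=h_{j,\omega}\big(\pm z_j\,\rho_j(\omega)/\rho_j\big).
\ee
The actual hardware corresponds to $z_j=\rho_j$ and $z_l=\sqrt{\eta_l}$. The deformation is a mathematical device and need not describe a physical cavity.

\smallskip\noindent\textbf{Lemma 1.} \textit{On the open polydisk where all variables have modulus below one, the matrices $\Psi_k(z)$ are holomorphic and have the following properties.}
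\begin{enumerate}
\item[(a)] $\sum_k\|\Psi_k(z)\|^2\le1$.
\item[(b)] $\det\Psi_k(z)=0$ \textit{if any one variable is zero.}
\item[(c)] $\det\Psi_k(z)$ \textit{is divisible by} $z_az_b\prod_lz_l^2$.
\end{enumerate}

\noindent\textit{Proof.} In the loss-free evolution, a transmission or reflection multiplies the amplitude by one factor per photon. Each factor is holomorphic and has modulus at most one. These steps are therefore holomorphic contractions. All other steps are quantum operations independent of $z$. This gives holomorphy and (a).

At $z_a=0$ the two reflection amplitudes of module $a$ coincide, so a reflection acts on the light alone. Module $a$ then stays in a product state with everything else, and $\Psi_k$ has rank at most one. The same holds at $z_b=0$. At $z_l=0$, a transmission through segment $l$ projects the sent modes onto the vacuum, which is a local operation. The state then remains a product across this segment. This gives (b).

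The record $k$ fixes how many photons were created and removed on each side of segment $l$. It therefore fixes the net number $\nu$ of photons that crossed from left to right. The total number of crossings in both directions has the same parity as $\nu$, and each crossing contributes one factor $z_l$. Hence $z_l\to-z_l$ multiplies $\Psi_k$ by $(-1)^\nu$ and leaves its determinant unchanged. Together with (b), this shows that every monomial in the power series of $\det\Psi_k$ contains $z_a$, $z_b$ and each $z_l^2$. \hfill$\square$\smallskip

We next pass to one complex variable $\zeta$. For $0<w<1$ let
\be
B_w(\zeta)=\frac{w-\zeta}{1-w\zeta}.
\ee
This function maps the unit disk to itself, with $B_w(0)=w$ and $B_w(w)=0$. Its modulus tends to one uniformly as $|\zeta|\to1$. We set $z_j=B_{\rho_j}(\zeta)$ and $z_l=B_{\sqrt{\eta_l}}(\zeta)$, and regard $\Psi_k$ as a function of $\zeta$ from now on. The actual hardware corresponds to $\zeta=0$.

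Let $\mathcal W$ be the list that contains $\rho_a$, $\rho_b$ and each $\sqrt{\eta_l}$ twice. Its entries multiply to
\be
P_0=\eta\rho_a\rho_b.
\ee
By Lemma~1(c), $\det\Psi_k(\zeta)$ is divisible by $B(\zeta)=\prod_{w\in\mathcal W}B_w(\zeta)$.

\smallskip\noindent\textbf{Lemma 2.} \textit{There are $2\times2$ matrices $L_k$ and $G_k$ with}
\be
\Psi_k(0)=L_kG_k,\qquad \sum_k\|G_k\|^2\le1,
\ee
\textit{such that the singular values $\sigma_1\ge\sigma_2$ of each $L_k$ satisfy $\sigma_1\sigma_2=P_0$ and $\sigma_2\le\rho_<$.}

\smallskip\noindent\textit{Proof.} We remove the zeros one at a time by the Blaschke--Potapov construction \cite{Potapov}. Suppose that a holomorphic matrix $\Psi(\zeta)$ has a determinant divisible by $B_w$. Then $\Psi(w)$ is singular, and there is a rank-one orthogonal projector $\Pi$ with $\Pi\Psi(w)=0$. The matrix
\be
\tilde\Psi(\zeta)=\left(1-\Pi+\frac{\Pi}{B_w(\zeta)}\right)\Psi(\zeta)
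\ee
is therefore holomorphic in the disk. It satisfies
\be\begin{split}
\det\tilde\Psi&=\det\Psi/B_w,\\
\|\tilde\Psi(\zeta)\|&\le\|\Psi(\zeta)\|/|B_w(\zeta)|,\\
\Psi(0)&=(1-\Pi+w\Pi)\,\tilde\Psi(0).
\end{split}\ee
Repeating this for every entry of $\mathcal W$ turns $\Psi_k$ into a holomorphic matrix $G_k(\zeta)$ with $\|G_k(\zeta)\|\le\|\Psi_k(\zeta)\|/|B(\zeta)|$. We put $G_k=G_k(0)$.

The squared norm of a holomorphic function at the origin is at most its average over a circle $|\zeta|=t<1$. Summing over $k$ and using Lemma~1(a) gives
\be\label{eq:mean}
\sum_k\|G_k\|^2\le\max_{|\zeta|=t}|B(\zeta)|^{-2}.
\ee
The right side tends to one as $t\to1$.

Finally, $L_k$ is a product of matrices with singular values $1$ and $w$, one for each $w\in\mathcal W$. Its determinant is thus $P_0$. Multiplication by a contraction cannot increase the smallest singular value, so $\sigma_2\le w$ for every $w\in\mathcal W$. \hfill$\square$

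\subsubsection*{Limit for All Reflection Protocols}
\noindent Suppose that the protocol produces a Bell state without error. Every record then gives $\Psi_k(0)=\sqrt{p_k/2}\,U_k$ with a unitary $U_k$. From $G_k=L_k^{-1}\Psi_k(0)$ we obtain
\be
\|G_k\|^2=\frac{p_k}{2}\left(\frac1{\sigma_1^2}+\frac1{\sigma_2^2}\right)=\frac{p_k}{2}\left(\frac{\sigma_2^2}{P_0^2}+\frac1{\sigma_2^2}\right).
\ee
The last bracket decreases with $\sigma_2$ on the interval $(0,\sqrt{P_0}\,]$. By Lemma~2, $\sigma_2$ is at most $\sigma=\min(\sqrt{P_0},\rho_<)$. Summing over $k$ yields
\be
P\le\frac{2}{\sigma^2/P_0^2+1/\sigma^2}.
\ee
For $\rho_<\ge\eta\rho_>$ we have $\sigma=\sqrt{P_0}$, and the right side is $P_0$. Otherwise $\sigma=\rho_<$, and the right side is the second line of Eq.~\eqref{eq:Pmax}.

For an imperfect protocol, let $F_k$ be the Bell-state fidelity of record $k$, so that $PF=\sum_kp_kF_k$. A normalized state with Schmidt coefficients $s_1,s_2$ has fidelity at most $(s_1+s_2)^2/2=1/2+s_1s_2$ with any Bell state. Hence
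\be\begin{split}
p_k(2F_k-1)&\le2|\det\Psi_k(0)|\\
&=2P_0|\det G_k|\le P_0\|G_k\|^2.
\end{split}\ee
Summing over $k$ gives $P(2F-1)\le P_0$. This completes the proof of Theorem~1.

\subsubsection*{Limit for Calibration-Free Protocols}
\noindent Let $\Phi$ be the normalized amplitude matrix of the target Bell state. Small changes of $z$ cause uniformly small changes of the amplitudes in Eq.~\eqref{eq:deform}. A calibration-free protocol therefore has $\Psi_k(z)$ proportional to $\Phi$ for all real $z$ near the actual values. The components of $\Psi_k$ orthogonal to $\Phi$ are holomorphic and vanish on this real open set, so they vanish identically. Thus
\be
\Psi_k(z)=f_k(z)\,\Phi
\ee
on the whole polydisk, with scalar holomorphic functions $f_k$ and $\sum_k|f_k|^2\le1$.

Since $\det\Phi\neq0$, Lemma~1(b) forces $f_k$ to vanish whenever one variable is zero. So $f_k$ is divisible by $z_az_b\prod_lz_l$. As a function of $\zeta$, it is divisible by $B_{\rho_a}B_{\rho_b}\prod_lB_{\sqrt{\eta_l}}$. We apply the circle average of Eq.~\eqref{eq:mean} to the quotients and find, at $\zeta=0$,
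\be
P=\sum_k|f_k|^2\le\rho_a^2\rho_b^2\prod_l\eta_l=\eta\rho_a^2\rho_b^2.
\ee
This completes the proof of Theorem~2.

\subsection*{Calculating the Effects of Errors}
\noindent For arbitrary modules, the one-way parallel gate has Kraus operators $K_\pm=\sqrt{\eta/2}\,(c_aR_a\pm ic_bR_b)$ at each frequency. We expand them in Pauli operators, project onto Eq.~\eqref{eq:U1} and sum over both clicks. The process infidelity is
\be\label{eq:infid}
\frac{\big\langle c_a^2|m_a|^2+c_b^2|m_b|^2+\tfrac12|c_ad_a-c_bd_b|^2\big\rangle}{\big\langle c_a^2(|m_a|^2+|d_a|^2)+c_b^2(|m_b|^2+|d_b|^2)\big\rangle},
\ee
where $\langle\cdot\rangle$ is the average over the photon spectrum. The denominator is the input-averaged success probability divided by $\eta$.

Reference~\cite{Daiss2021} lists $(g,\kappa_r,\kappa_i,\gamma)/2\pi=(7.6,2.3,0.2,3)\,$MHz for module $a$ and $(7.6,2.4,0.4,3)\,$MHz for module $b$, where $\kappa_i$ is the total cavity decay rate minus $\kappa_r$. These values give $\rho_a=0.816$ and $\rho_b=0.750$. Without matching mirrors, the resonant coefficients are $(m_a,d_a)=(-0.026,0.814)$ and $(m_b,d_b)=(0.034,0.748)$. For narrow-band, mode-matched light and $c_ad_a=c_bd_b$, Eq.~\eqref{eq:infid} gives an infidelity of $0.15\%$ at $P=0.61\eta$. The eight-bin gate has no optical error on the same modules, at $P=0.37\eta$.

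An intermediate protocol combines the parallel gate with a single sign cycle. The photon occupies two time bins, both qubits are flipped between the bins, and only the antisymmetric bin combination is accepted. Each $R_j$ is then replaced by
\be
\tfrac12\big[(m_j+d_jZ_j)-(m_j-d_jZ_j)\big]=d_jZ_j,
\ee
and the background terms drop out of Eq.~\eqref{eq:infid}. For identical modules this gate is error-free at any bandwidth. Its success probability $\eta\langle|d|^2\rangle$ approaches the optimum $\eta\rho^2$ for matched modules and long pulses. It does not contradict Theorem~2, because the two signals must remain equal.

\end{document}
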